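\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bW}{\overline{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tail}{\operatorname{tail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stability and phase convergence of viscous shock waves]{Orbital stability of viscous shock waves under $H^2$ perturbation, and phase convergence under $L^1\cap H^2$ perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
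We show that spectrally stable Lax and undercompressive viscous shocks of hyperbolic--parabolic systems are asymptotically orbitally stable in $H^2$. This removes the $L^1$ hypothesis from the $L^1\cap H^4$ stability theorem of Yang and Zumbrun. For perturbations small in $L^1\cap H^2$ we treat shocks of every type, including overcompressive and mixed ones. In that case the phase has finite total variation, and converges at a rate given by the $L^1$ tail of the data plus $t^{-1/2}$. The exponent $1/2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

In this paper, we prove two nonlinear stability theorems for spectrally stable viscous shock waves of any amplitude. Our starting point is the theorem of Yang and Zumbrun \cite{YZ2}. It gives orbital stability of Lax and undercompressive waves for perturbations small in $L^1\cap H^4$, with a phase that is bounded but is not shown to converge. We show first that smallness in $H^2$ alone implies asymptotic orbital stability in $H^2$. We then show that smallness in $L^1\cap H^2$ implies convergence of the phase at a sharp rate, whatever the type of the shock. The second result answers the questions about viscous shocks posed in \cite[\S1.2]{YZ2}.

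We study systems with smooth coefficients of the form
\begin{equation}\label{sys}
F^0(U)_t+F^1(U)_x=(B(U)U_x)_x,\qquad U=\begin{pmatrix}U^I\\U^{II}\end{pmatrix}\in\R^{n-r}\times\R^r,\qquad B=\begin{pmatrix}0&0\\0&b\end{pmatrix},
\end{equation}
$1\le r\le n$, near a standing profile $\bar U(x)$ with limits $\bar U_\pm$ at $\pm\infty$. The structural assumptions are those of \cite{YZ2}:

\medskip
(A1) $dF^0$, $dF^1_{11}$ and $dF^1(\bar U_\pm)$ are symmetric, and $dF^0>0$.

(A2) $\ker B(dF^0)^{-1}(\bar U_\pm)$ contains no eigenvector of $A_\pm:=dF^1(dF^0)^{-1}(\bar U_\pm)$.

(A3) $b+b^T>0$.

\medskip\noindent
We also make the standing hypotheses of the linear theory \cite{MZ1,RZ}, on which both \cite{YZ2} and the present paper rely:

\medskip
(H1) Near the closure of the profile, the eigenvalues of $dF^1_{11}(dF^0_{11})^{-1}$ are nonzero, of one sign, and of constant multiplicity.

(H2) The eigenvalues $a_j^\pm$ of $A_\pm$ are simple and nonzero.

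(H3) The profiles near $\bar U$ joining $\bar U_-$ to $\bar U_+$ form a smooth $\ell$-dimensional manifold $\{\bar U^\delta\}$, with $\delta\in\R^\ell$ and $\bar U^0=\bar U$.

\medskip\noindent
Pure Lax and undercompressive profiles, the subject of \cite{YZ2}, have $\ell=1$, and we then take $\bar U^\delta=\bar U(\cdot-\delta)$. Overcompressive and mixed profiles may also change shape with $\delta$; see \cite{ZH,RZ} for the classification. Spectral stability is expressed through the Evans function $D(\cdot)$ of the linearized operator about $\bar U$ \cite{MZ1,RZ}:

\medskip
($\mathcal D$) $D(\cdot)$ has exactly $\ell$ zeros in $\{\Re\lambda\ge0\}$, counted with multiplicity. They necessarily lie at $\lambda=0$.

\subsection{Main results}\label{s:main}

Throughout, $s\ge2$ is an integer, and $\tilde U$ is the solution of \eqref{sys} with data $\bar U+u_0$.

\begin{theorem}\label{main1}
Assume (A1)--(A3), (H1)--(H3) and ($\mathcal D$), with $\ell=1$. If $\eps:=|u_0|_{H^s}$ is sufficiently small, then $\tilde U$ exists globally. There is a $C^1$ phase $\delta(t)$, with $|\delta(0)|\le C\eps$, such that $u(x,t):=\tilde U(x+\delta(t),t)-\bar U(x)$ satisfies
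\begin{equation}\label{est1}
\sup_{t\ge0}|u(t)|_{H^s}^2+\int_0^\infty\big(|u_x|_{H^{s-1}}^2+|\dot\delta|^2\big)\,dt+\sup_{x}\int_0^\infty|u(x,t)|^2dt\le C\eps^2.
\end{equation}
Moreover, $|u(t)|_{H^s}+|\dot\delta(t)|\to0$ and $\delta(t)=o(t^{1/2})$ as $t\to\infty$.
\end{theorem}

For integrable data, set $\tail(R):=\int_{|x|\ge R}|u_0|\,dx$.

\begin{theorem}\label{main2}
Assume (A1)--(A3), (H1)--(H3) and ($\mathcal D$), with any $\ell\ge1$. If $\eps:=|u_0|_{L^1\cap H^s}$ is sufficiently small, then $\tilde U$ exists globally. There is a $C^1$ phase $\delta(t)\in\R^\ell$ such that $u(\cdot,t):=\tilde U(\cdot,t)-\bar U^{\delta(t)}$ satisfies
\begin{equation}\label{est2}
\begin{aligned}
|u(t)|_{H^s}&\le C\eps(1+t)^{-1/4},\\
|u(t)|_{L^p}&\le C\eps(1+t)^{-\frac12(1-\frac1p)},\qquad 1\le p\le\infty,\\
|u_x(t)|_{L^p}&\le C\eps(1+t)^{-\frac12(1-\frac1p)},\qquad 2\le p\le\infty,\\
|\delta(t)|+(1+t)^{1/2}|\dot\delta(t)|&\le C\eps,
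\end{aligned}
\end{equation}
together with the unweighted vertical estimate
\begin{equation}\label{vert}
\sup_x\int_0^\infty|u(t)|_{L^\infty(x-1,x+1)}\,dt\le C\eps.
\end{equation}
The phase has a limit $\delta_\infty$, and for all $t\ge0$,
\begin{equation}\label{phase}
|\delta(t)-\delta_\infty|\le\int_t^\infty|\dot\delta|\,d\tau\le C\tail(t/C)+C\eps(1+t)^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{r:sharp}
For $\ell=1$, Theorem \ref{main2} contains all the estimates of \cite[Theorem 1.1]{YZ2}, with the phase chosen by \eqref{orth} below. It needs two fewer derivatives, and the weight $(1+t)^{-1/2}$ is absent from the vertical estimate. A tail term is unavoidable in \eqref{phase}, because distant mass reaches the shock late \cite{MZ2,YZ2}. In Section \ref{s:sharp} we show that $t^{-1/2}$ cannot be replaced by $o(t^{-1/2})$, even for Gaussian data.
\end{remark}

\subsection{Discussion and open problems}\label{s:disc}

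The earlier results known to us that deduce nonlinear stability from ($\mathcal D$) for general systems all assume integrable data. For $L^1\cap H^s$ perturbations, orbital stability is due to Mascia and Zumbrun \cite{MZ1,MZ2} in the Lax case and to \cite{YZ2} in the undercompressive case. Phase convergence at rate $t^{-1/2}$ was obtained in \cite{HZ,HRZ,RZ}, which together cover all types, for data decaying like $(1+|x|)^{-3/2}$. Estimate \eqref{phase} recovers that rate whenever $\tail(R)=O(R^{-1/2})$.

A tail-dependent rate was found in \cite{YZ1} for hydraulic shocks, where all equilibrium characteristics enter the shock. Recently, Alexopoulos, B\"arlin, Yang and Zumbrun \cite{ABYZ} proved phase convergence, without a rate, for discontinuous relaxation profiles of reduced Lax type. They left the undercompressive case open.

Stability without integrability is known in more special settings. The $a$-contraction method applies to weak extremal shocks of general systems; see Kwon, Meng and Vasseur \cite{KMV}. For the isentropic Navier--Stokes equations, Wu and Yuan \cite{WY} treat shocks of any strength and $H^1$ perturbations of small energy; see also \cite{Bar}. They show that the phase can then be unbounded, so boundedness of $\delta$ cannot be expected in Theorem \ref{main1}. Our theorem puts no restriction on the amplitude or the characteristic family, needs no entropy, and includes undercompressive waves.

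The proofs rest on Lemma \ref{l:local}, which bounds the perturbation near the shock by scalar incoming waves of the two limiting systems. To estimate these waves in $L^2$ we must control cubic terms. The self-interaction of a mode is an exact derivative. The other terms are controlled by a transversal interaction functional of Glimm and Bianchini--Bressan type \cite{BB}, applied to energy densities. A quartic functional of this kind was used for rarefaction waves by He, Huang, Liu and Xu \cite{HHLX}. Control of the shock layer by incoming waves appears, with a different proof, in \cite{WY}, as does the truncated entropy argument that we use for decay in $L^2$.

For integrable data, we estimate the incoming waves in $L^1$ in time. Here we use the cancellation in quadratic sources from other families, an idea going back to Liu \cite{L} and Szepessy and Xin \cite{SX}. The resulting unweighted form of the vertical estimate of \cite{YZ1,YZ2} makes $\dot\delta$ integrable. It also controls the errors caused by a change of shape when $\ell>1$.

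Several questions remain. We do not know whether, for $\ell=1$, the phase converges when $u_0$ is small in $H^s$ and has finite but large $L^1$ norm. For isentropic gas dynamics this is proved in \cite{WY}. For $\ell>1$, our $H^s$ estimate (Proposition \ref{p:L2}) holds as long as $\delta$ stays small, but we use integrability to keep it small. Finally, we have not treated the relaxation profiles of \cite{ABYZ}.

\section{Preliminaries}\label{s:prelim}

We write $\jb x=(1+x^2)^{1/2}$, $\omega(x)=\jb x^{-3}$ and $\rho(x)=e^{-\eta\jb x}$, where $\eta>0$ is small and fixed. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of the solution and of time. Convolution in $x$ is denoted by $*$, and $(f\star g)(t)=\int_0^tf(t-\tau)g(\tau)\,d\tau$. Fourier multipliers are written $m(D_x)$.

\subsection{Nonlinear perturbation equations}\label{s:pert}

In the variable $W=F^0(U)$, system \eqref{sys} reads
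\[
W_t+\tilde F(W)_x=(\tilde B(W)W_x)_x,\qquad \tilde B=B(dF^0)^{-1}=P\tilde B,\qquad P:=\operatorname{diag}(0,I_r).
\]
Let $\bW^\delta=F^0(\bar U^\delta)$ and $\bW=\bW^0$. The endstates are hyperbolic rest points of the profile equation \cite[Lemma 2.1]{RZ}. Hence $\bW^\delta-\bW_\pm$ and its derivatives in $x$ and $\delta$ are $O(\rho)$ for $\pm x\ge0$ and small $\delta$. The linearized operator about $\bW^\theta$ is
\[
L_\theta w=\big(\tilde B(\bW^\theta)w_x-d\tilde F(\bW^\theta)w+(d\tilde B(\bW^\theta)w)\bW^\theta_x\big)_x,\qquad L:=L_0.
\]
The $n\times\ell$ matrix $\phi:=\partial_\delta\bW^\delta|_{\delta=0}$ satisfies $L\phi=0$. Choose an $\ell\times n$ matrix $\psi\in C_c^\infty$ with $\int\psi\phi=I_\ell$, and put $\Pi f:=f-\phi\int\psi f$.

We use the perturbation
\[
w(x,t):=F^0\big(\tilde U(x+\gamma(t),t)\big)-\bW^{\theta(t)}(x),
\]
where $(\gamma,\theta)=(\delta,0)$ for Theorem \ref{main1} and $(\gamma,\theta)=(0,\delta)$ for Theorem \ref{main2}. In both cases $\delta$ is fixed by the localized phase condition (cf.\ \cite{Z})
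\begin{equation}\label{orth}
\int\psi\,w\,dx=0,\qquad\text{that is,}\quad \Pi w=w.
\end{equation}
The derivative of this integral in $\delta$ is $-I_\ell+O(|w|_{L^2}+|\theta|)$. Local existence theory \cite{K} and the implicit function theorem therefore give $w\in C(H^s)\cap C^1(H^{s-2})$ and $\delta\in C^1$. These continue as long as $|w|_{H^s}+|\theta|$ remains small. Also $|\delta(0)|\lesssim\eps$, and $w_0:=w(0)$ satisfies $|w_0|_{H^s}\lesssim\eps$ and $|w_0|\lesssim|u_0|+\eps\rho$.

All a priori estimates below are made on an interval $[0,T]$ on which
\begin{equation}\label{small}
\nu:=\sup_{[0,T]}|w|_{H^s}\quad\text{and}\quad\sup_{[0,T]}|\theta|\quad\text{are sufficiently small.}
\end{equation}
Those of Sections \ref{s:prelim} and \ref{s:Hs} use nothing else, so they may be restarted at any time $t_0\in[0,T]$.

The perturbation equation is
\begin{equation}\label{perteq}
w_t-Lw=N_x+\mathcal R-\phi\dot\delta,\qquad N:=Q+\dot\gamma w,\qquad \mathcal R:=(L_\theta-L)w-(\partial_\theta\bW^\theta-\phi)\dot\theta,
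\end{equation}
where the Taylor remainder $Q$ satisfies
\begin{equation}\label{Q}
Q=-\tfrac12d^2\tilde F(\bW^\theta)(w,w)+O(|w|^3+|w||w_x|+\rho|w|^2),
\end{equation}
and $Q^I$ does not depend on $w_x$. Define the local norm and the dissipation by
\[
\sigma(t):=|\omega w|_{H^s},\qquad \Delta(t):=|w_x|_{H^{s-1}}^2+\sigma(t)^2.
\]
Testing \eqref{perteq} against $\psi$ and integrating by parts gives
\begin{equation}\label{ddot}
|\dot\delta|\lesssim|\omega w|_{L^2}\le\sigma.
\end{equation}
If $Z$ is the perturbation in any other smooth coordinates, then under \eqref{small}
\begin{equation}\label{coord}
|Z|\lesssim|w|,\qquad|\partial_x^jZ|\lesssim\rho|w|+\sum_{i=1}^j|\partial_x^iw|\quad(1\le j\le s),
\end{equation}
and likewise with $Z$ and $w$ exchanged. It thus suffices to prove the theorems for $w$.

\subsection{Linearized estimates}\label{s:lin}

A \emph{mode} $k$ consists of a side $\pm$ and an eigenvalue $a_k$ of $A_\pm$. It is \emph{incoming} if $\pm a_k<0$, and \emph{outgoing} otherwise. The following is the part of the known Green function bounds that we need. It is our only use of ($\mathcal D$).

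\begin{proposition}[{\cite{MZ1}, \cite[Proposition 3.1]{RZ}}]\label{p:green}
The kernel of $e^{Lt}$ is $H+E+\tilde G$, where $E(x,t;y)=\phi(x)e(y,t)$. The term $H$ is a finite sum of Dirac masses of size $O(e^{-\eta t})$, carried by characteristics whose speeds are the eigenvalues in (H1), and $HP=0$. Finally,
\[
|\tilde G|\lesssim\Theta,\qquad|\tilde G_y|\lesssim(t^{-1/2}+\rho(y))\,\Theta,
\]
where, for some $M>0$,
\[
\Theta(x,t;y)=e^{-\eta(|x-y|+t)}+\sum_kt^{-\frac12}e^{-\frac{(x-y-a_kt)^2}{Mt}}+\sum_{k\ \mathrm{in},\ j\ \mathrm{out}}\mathbf 1_{\{|a_k|t\ge|y|\}}\,t^{-\frac12}e^{-\frac{(x-a_j(t-|y/a_k|))^2}{Mt}}.
\]
Here $k$ runs over modes on the side of $y$, and $j$ over modes on both sides.
\end{proposition}

The operator $\mathcal H(t)$ with kernel $|H|$ has norm $O(e^{-\eta t})$ on every $L^p$, and has finite propagation speed. Since all $a_k\neq0$, Gaussian integration gives
\begin{equation}\label{Theta}
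\Theta\lesssim t^{-1/2},\qquad\int\Theta\,dy+\int_0^\infty\Theta\,dt+\int\Theta\,e^{c(|x|-|y|-\bar at)^+}dx\lesssim1,
\end{equation}
for $c$ small and $\bar a$ exceeding all the speeds by at least $1$. For the last integral, note that each Gaussian is centered in $|x|\le|y|+(\bar a-1)t$, and that $|z|-t\le z^2/(4t)$.

Also $\Theta\lesssim e^{-ct}$ when $t\ge1$ and $|x|+|y|\le ct$, while $\omega(x)\omega(y)\lesssim\jb t^{-3}$ when $|x|+|y|\ge ct$. As $\Pi E=0$ and $HP=0$, Schur's test gives the local decay estimate
\begin{equation}\label{LD}
\big|\omega\,\Pi e^{Lt}\big(h+(Pf)_x\big)\big|_{L^2}\lesssim t^{-1/2}\jb t^{-3/2}\,\big|\omega^{-1}(h,f)\big|_{L^2}.
\end{equation}

We turn to the limiting operators $L_\pm=-A_\pm\partial_x+\tilde B_\pm\partial_x^2$, with symbols $\hat L_\pm(\xi)$. By (A1)--(A3) and \cite{K,SK},
\begin{equation}\label{KS}
|e^{t\hat L_\pm(\xi)}|\lesssim e^{-ct\xi^2/(1+\xi^2)}.
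\end{equation}
By (H2), near $\xi=0$ the symbol has a smooth spectral decomposition $\sum_k\lambda_k(\xi)r_k(\xi)l_k(\xi)$, and \eqref{KS} gives
\[
\lambda_k(\xi)=-ia_k\xi-\xi^2\mu_k(\xi),\qquad\Re\mu_k\ge c>0.
\]
Fix an even cutoff $\varphi$, supported in this neighborhood and equal to $1$ near $0$, and set $\tilde l_k=\varphi l_k$. We extend $r_k$ from $\operatorname{supp}\varphi$ to a function in $C_c^\infty$. All these multipliers may be chosen to preserve real functions.

For high frequencies we use the norm $|f|_*:=|f|_{L^2}+|f^I_x|_{L^2}$.

\begin{lemma}\label{l:high}
For $j=0,1$,
\[
\big|\jb x^{-j}e^{tL_\pm}(1-\varphi(D_x))f\big|_{H^1}\lesssim t^{-1/2}e^{-ct}\,\big|\jb x^{-j}f\big|_*.
\]
\end{lemma}

\begin{proof}
Let $M(t)=e^{t\hat L_\pm(\xi)}$ with $\xi\in\operatorname{supp}(1-\varphi)$, so that $|M|\lesssim e^{-ct}$. We have
\[
\partial_t(MP)=-\xi^2(MP)(P\tilde B_\pm P)-i\xi MA_\pm P.
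\]
The nonzero block $b\,[(dF^0)^{-1}]_{22}$ of $P\tilde B_\pm P$ has spectrum in $\Re z>0$. Duhamel's formula gives $|MP|\lesssim e^{-ct\xi^2}+|\xi|^{-1}e^{-ct}$, hence $|\xi MP|\lesssim t^{-1/2}e^{-ct}$. From
\[
\partial_\xi M(t)=-\int_0^tM(t-\tau)(iA_\pm+2\xi P\tilde B_\pm)M(\tau)\,d\tau
\]
we then get $|\partial_\xi M|+|\xi\,\partial_\xi MP|\lesssim e^{-ct}$. A multiplier that is bounded together with its derivative acts boundedly on $\jb x^jL^2$. To conclude, let $\partial_x$ fall on $f$ in the component $(I-P)f$, and on the multiplier in the component $Pf$.
\end{proof}

\subsection{Auxiliary estimates}\label{s:aux}

Set
\[
\Gamma_k(x,t):=\jb t^{-1/2}\big\langle(x-a_kt)/\jb t^{1/2}\big\rangle^{-10}.
\]
If $m$ is smooth and supported in $\operatorname{supp}\varphi$, then $|\partial_\xi^i(\xi^jm\,e^{-t\xi^2\mu_k})|\lesssim\jb t^{(i-j)/2}e^{-ct\xi^2}$. Integration by parts in $\xi$ gives
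\begin{equation}\label{kernel}
\big|e^{t\lambda_k(D_x)}m(D_x)\partial_x^jf\big|\lesssim\jb t^{-j/2}\,\Gamma_k(t)*|f|.
\end{equation}
For a mode on the side $\pm$, let $\Sigma:=\{\pm x\ge-1\}$.

\begin{lemma}\label{l:Gamma}
\begin{enumerate}
\item[(i)] $\Gamma_k(t)*\Gamma_k(t')\lesssim\Gamma_k(t+t')$.
\item[(ii)] $\int_0^\infty\jb t^{-j/2}\Gamma_k(x,t)\,dt\lesssim\jb x^{-j/2}$ for $j=0,1$.
\item[(iii)] If $a_i\ne a_j$ and $\tau\le\tau'$, then $\int_{\tau'}^\infty\!\int\Gamma_i(x-y,t-\tau)\Gamma_j(x-y',t-\tau')\,dx\,dt\lesssim1$.
\item[(iv)] If $k$ is outgoing and $\operatorname{supp}f\subset\Sigma$, then $|\omega\,\Gamma_k(t)*f|_{L^2}\lesssim\jb t^{-2}|\jb x^{-1}f|_{L^2}$.
\item[(v)] If $k$ is incoming, then $|\Gamma_k(t)*f|_{L^2(\Sigma)}\lesssim\jb t^{-2}|\omega^{-1}f|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convolution of two functions $h^{-1}\jb{x/h}^{-10}$ is bounded by a multiple of the one with the larger $h$. For $|x|\le h$ this is the $L^1$--$L^\infty$ bound. For $|x|\ge h$, one of the two arguments has modulus at least $|x|/2$. This proves (i).

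For (ii), we have $\Gamma_k\lesssim(1+|x|+t)^{-5}$ where $|x-a_kt|\ge\frac14(|x|+|a_k|t)$. Elsewhere $t$ is comparable to $|x|$, and we integrate in the variable $x-a_kt$.

In (iii), the $x$-integral is bounded by a kernel of the same form, with speed $a_i-a_j$, evaluated at time $t-\tau$ and at a point independent of $t$. So the proof of (ii) applies.

For (iv), put $z=(x-y-a_kt)/\jb t^{1/2}$. If $y\in\Sigma$, then $\jb y+t\lesssim\jb{y+a_kt}\lesssim\jb x+\jb t^{1/2}|z|$, so $\jb y+t\lesssim\jb x\jb z^2$. Hence
\[
\omega(x)\Gamma_k(x-y,t)\jb y\lesssim\jb t^{-2}\jb t^{-1/2}\jb z^{-4},
\]
and Schur's test applies. Exchanging $x$ and $y$ gives (v).
\end{proof}

The next lemma is a vertical estimate in $L^2$. Let $\mathcal M$ consist of the function $1$ and the functions $\arctan(x-x_0)$, $x_0\in\R$, and put
\[
[p]^2:=\sup_{[0,T]}|p|_{L^2}^2+\int_0^T|p_x|_{L^2}^2\,dt+\sup_x\int_0^T|p(x,t)|^2dt.
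\]

\begin{lemma}\label{l:scalar}
Let $p$ be real, with Fourier support in $\operatorname{supp}\varphi$, and let $p_t=\lambda_k(D_x)p+\partial_xf_1+f_2$. Then
\[
[p]^2\lesssim|p(0)|_{L^2}^2+\int_0^T|f_1|_{L^2}^2\,dt+\sup_{m\in\mathcal M}\int_0^T\Big|\int mpf_2\,dx\Big|\,dt.
\]
\end{lemma}

\begin{proof}
Since $\lambda_k(D_x)=-a_k\partial_x+\partial_x\mu_k(D_x)\partial_x$,
\[
\frac12\frac d{dt}\int mp^2=\frac{a_k}2\int m'p^2-\int(mp)_x\big(\mu_k(D_x)p_x+f_1\big)+\int mpf_2.
\]
The choice $m=1$ bounds the first two terms of $[p]^2$. The choice $m=\arctan(x-x_0)$ then bounds $\iint m'p^2$, because $a_k\neq0$ and $0<m'\le1$. Finally, $p(x_0)^2\lesssim\int m'p^2+|p_x|_{L^2}^2$.
\end{proof}

\subsection{Nonlinear damping estimate}\label{s:damp}

We need weighted and homogeneous versions of the damping estimate of \cite{MZ2}, at regularity $s\ge2$. As there, the proof combines Kawashima's compensator with a weight of Goodman type \cite{Go}.

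\begin{proposition}\label{p:damp}
Assume \eqref{small}, and let $\varpi$ be $1$ or any translate of $\omega$. Then
\begin{align}
|\varpi w|_{H^s}^2&\lesssim e^{-ct}|w_0|_{H^s}^2+e^{-ct}\star\big(|\varpi w|_{L^2}^2+|\dot\delta|^2\big),\label{damp1}\\
\sigma&\lesssim e^{-ct}|w_0|_{H^s}+e^{-ct}\star|\omega w|_{L^2},\label{damp2}\\
\int_0^T\Delta\,dt&\lesssim|w_0|_{H^s}^2+\int_0^T\big(|w_x|_{L^2}^2+\sigma^2\big)\,dt.\label{damp3}
\end{align}
\end{proposition}

\begin{proof}
({\it Symmetric form.}) Set $V=(W^I,U^{II})$, and multiply \eqref{sys} by $(dU/dV)^T$. This gives
\[
A^0(V)V_t+A^1(V)V_x=(BV_x)_x,\qquad A^i=(dU/dV)^TdF^i\,(dU/dV).
\]
The matrix $A^0$ is symmetric, positive and block diagonal. The matrix $A^1$ is symmetric at the endstates, and by (H1) the block $A^1_{11}$ is symmetric and definite, of sign $\iota=\pm1$ say. Put $\mathcal A=(A^0)^{-1}A^1$. By (A2) and \cite{SK}, there are skew matrices $K_\pm$ such that $K_\pm\mathcal A+B$ has positive definite symmetric part at the corresponding endstate. Let $K(x)$ be smooth and skew, and equal to $K_\pm$ for $\pm x\ge1$.

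Let $Z$ be the perturbation of $V$ that corresponds to $w$, and let $Z_j=\partial_x^jZ$. Write $\mathfrak e$ for any term with
\[
|\mathfrak e|\lesssim(\rho+\nu)\sum_{j=1}^s|Z_j|+\rho\,(|Z|+|\dot\delta|).
\]
Subtract the profile equation and differentiate. With coefficients evaluated at the full solution, we get
\begin{equation}\label{Zeq}
\begin{aligned}
\partial_tZ_{s-1}+(\mathcal A-\dot\gamma)Z_s&=(A^0)^{-1}BZ_{s+1}+\mathfrak e,\\
\partial_tZ_s+(\mathcal A-\dot\gamma)Z_{s+1}&=\big((A^0)^{-1}BZ_{s+1}+P\mathfrak e\big)_x+\mathfrak e.
\end{aligned}
\end{equation}
Indeed, each commutator term contains at most $s+1$ derivatives in total. As $s\ge2$, at most one of its factors is $Z_s$, and $|Z_j|_{L^\infty}\lesssim\nu$ for $j<s$. The computations that follow are justified by Friedrichs mollification.

({\it Top order.}) Replace $\omega$ by the equivalent weight $\jb{\kappa x}^{-3}$, so that $|\varpi'|\le3\kappa\varpi$. Put
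\[
\beta=\varpi^2\exp\Big(-\iota\Lambda\int_0^x\rho\Big),\qquad\|f\|^2=\int\beta|f|^2,
\]
\[
\mathfrak l=\sum_{j=1}^{s-1}\|Z_j\|^2+\|Z_s^{II}\|^2+\|\rho^{1/2}Z\|^2+|\dot\delta|^2.
\]
Constants that depend on the large parameter $\Lambda$ are written $C_\Lambda$. We claim that
\begin{equation}\label{top}
\frac d{dt}\int\beta Z_s\cdot A^0Z_s\le-c\|Z_{s+1}^{II}\|^2+\int\beta\big((C-c\Lambda)\rho+C\kappa+C_\Lambda\nu\big)|Z_s|^2+C_\Lambda\mathfrak l.
\end{equation}
The viscous term, integrated by parts once, gives $-c\|Z^{II}_{s+1}\|^2+C\|\mathfrak e\|^2+C_\Lambda\|Z_s^{II}\|^2$. The symmetric part $A^1_{\rm sym}$ of $A^1$ contributes $\int Z_s\cdot(\beta A^1_{\rm sym})_xZ_s$. In this integral the derivative of the exponential weight gives at most $-c\Lambda\int\beta\rho|Z_s|^2+C_\Lambda\|Z_s^{II}\|^2$, and the rest is at most $C\int\beta(\rho+\nu+\kappa)|Z_s|^2$.

The skew part of $A^1$ has zero $11$ block, and it and its $x$-derivative are $O(\rho+\nu)$. Integrating by parts the term that contains $Z^I_{s+1}$, we bound its contribution by $\int\beta(\rho+\nu)|Z_s|(C|Z^{II}_{s+1}|+C_\Lambda|Z_s^{II}|)$. The $\dot\gamma$ term is at most $C_\Lambda\nu\|Z_s\|^2$. Lastly $|\partial_tA^0|\lesssim\nu+|Z_2^{II}|$, which is $O(\nu)$ if $s\ge3$. If $s=2$, we use
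\[
\int\beta|Z_2^{II}||Z_2|^2\le|\beta^{1/2}Z_2^{II}|_{L^\infty}|Z_2|_{L^2}\|Z_2\|\le C_\Lambda\nu\big(\|Z_2\|^2+\|Z_3^{II}\|^2\big).
\]
Young's inequality now gives \eqref{top}.

({\it Compensator.}) Skewness of $K$ and the first line of \eqref{Zeq} give
\begin{align*}
\frac d{dt}\int\beta Z_s\cdot KZ_{s-1}&=2\int\beta Z_s\cdot K\partial_tZ_{s-1}-\int\partial_tZ_{s-1}\cdot(\beta K)_xZ_{s-1}\\
&\le-c\|Z_s\|^2+C\int\beta(\rho+\nu)|Z_s|^2+C\|Z_{s+1}^{II}\|^2+C_\Lambda\mathfrak l.
\end{align*}
Also $\frac d{dt}\|Z_{s-1}\|^2\lesssim\|Z_{s-1}\|(\|Z_s\|+\|Z_{s+1}^{II}\|+\|\mathfrak e\|)$. Define
\[
\mathcal F=\int\beta\big(Z_s\cdot A^0Z_s+\alpha Z_s\cdot KZ_{s-1}+|Z_{s-1}|^2\big).
\]
Choose $\alpha$ small, then $\Lambda$ large, then $\kappa$ and $\nu$ small. Then $\mathcal F$ is equivalent to $\|Z_s\|^2+\|Z_{s-1}\|^2$, and $\dot{\mathcal F}+c\|Z_s\|^2+c\|Z_{s+1}^{II}\|^2\le C\mathfrak l$. Since $|\beta'|\lesssim\beta$, we have $\|f_x\|^2\le h\|f_{xx}\|^2+C_h\|f\|^2$ for every $h>0$. Applying this to the terms of $\mathfrak l$ yields
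\begin{equation}\label{Fineq}
\dot{\mathcal F}+c\sum_{j=1}^s\|Z_j\|^2\lesssim\|Z_1\|^2+\|\rho^{1/2}Z\|^2+|\dot\delta|^2.
\end{equation}

({\it Conclusion.}) With $\varpi=1$, \eqref{Fineq} and \eqref{coord} give \eqref{damp3}. Next, $|Z_t|\lesssim|Z|+|Z_1|+|Z_2|+\rho|\dot\delta|$. By a further interpolation, $\mathcal F_1:=\mathcal F+\|Z\|^2$ is equivalent to $|\varpi w|_{H^s}^2$ and satisfies
\[
\dot{\mathcal F}_1+c\mathcal F_1\lesssim|\varpi w|_{L^2}^2+|\dot\delta|^2.
\]
This gives \eqref{damp1}. For $\varpi=\omega$ the right side is $O(|\omega w|_{L^2}\mathcal F_1^{1/2})$ by \eqref{ddot}, which gives \eqref{damp2}.
\end{proof}

\section{Nonlinear stability under $H^s$ perturbation}\label{s:Hs}

\subsection{Characteristic components and their interaction}\label{s:modes}

Let $\chi_++\chi_-=1$ be a smooth partition of unity with $\operatorname{supp}\chi_\pm\subset\{\pm x\ge-1\}$. When a side is fixed we write $\chi$ for $\chi_\pm$, and sums run over the modes of that side. Define
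\[
w_k:=l_k(0)\chi w,\qquad v_k:=\tilde l_k(D_x)(\chi w),\qquad w^h:=(1-\varphi(D_x))(\chi w).
\]
Since $|\tilde l_k(\xi)-l_k(0)|\lesssim|\xi|$, we have
\begin{equation}\label{decomp}
\chi w=\sum_kr_k(0)w_k=\sum_kr_k(D_x)v_k+w^h,\qquad|v_k-w_k|_{L^2}\lesssim\Delta^{1/2}.
\end{equation}
By \eqref{perteq},
\begin{equation}\label{side}
(\chi w)_t-L_\pm(\chi w)=(\chi N)_x+S,\qquad S:=(\chi L-L_\pm\chi)w+\chi(\mathcal R-\phi\dot\delta)-\chi'N.
\end{equation}
The first block of the system contains no viscous terms. Therefore
\begin{align*}
|S|+|S^I_x|&\lesssim\rho\,(|w|+|w_x|+|w_{xx}|+|\dot\delta|),\\
|(\chi N)_x|+|(\chi N^I)_{xx}|&\lesssim(|w|+|w_x|+|\dot\gamma|)(\rho|w|+|w_x|+|w_{xx}|).
\end{align*}
Using also $|w(x)|\le|w(0)|+|x|^{1/2}|w_x|_{L^2}$, we obtain
\begin{equation}\label{sources}
|\omega^{-1}S|_*\lesssim\sigma,\qquad|(\chi N)_x|_*\lesssim|w|_{W^{1,\infty}}\Delta^{1/2},\qquad|\jb x^{-1}(\chi N)_x|_*\lesssim\Delta.
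\end{equation}
In particular, by \eqref{KS} and Lemma \ref{l:high},
\begin{equation}\label{wh}
|w^h|_{H^j}\lesssim e^{-ct}|w_0|_{H^1}+(t^{-j/2}e^{-ct})\star\big(\sigma+|w|_{W^{1,\infty}}\Delta^{1/2}\big),\qquad j=0,1.
\end{equation}

Next we separate the self-interactions. By \eqref{Q}, there are constant vectors $q_j$ such that
\begin{equation}\label{Nsplit}
\chi N=\sum_jq_jw_j^2+N',\qquad|N'|\lesssim\sum_{i\ne j}|w_iw_j|+|w|\big(|w|^2+|w_x|+\rho|w|+|\dot\gamma|\big).
\end{equation}
Put $\cI(t):=\sum_\pm\sum_{i\ne j}|w_iw_j|_{L^2}^2$. As $\big||w|^3\big|_{L^2}\lesssim|w|_{L^2}^2|w_x|_{L^2}$, we have
\begin{equation}\label{Nprime}
|N'|_{L^2}\lesssim\cI^{1/2}+\nu\Delta^{1/2}.
\end{equation}
With $c_{kj}=l_k(0)q_j$ and $n_k=l_k(0)\big(N'+\tilde B_\pm(\chi w)_x\big)$, equation \eqref{side} gives
\[
\partial_tw_k+a_k\partial_xw_k=\Big(\sum_jc_{kj}w_j^2+n_k\Big)_x+l_k(0)S,\qquad|n_k|_{L^2}^2\lesssim\Delta+\cI.
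\]
Let $\Phi\in C^{1,1}(\R)$ satisfy $\Phi(0)=\Phi'(0)=0$ and $|\Phi''|\le2$. Multiplying by $\Phi'(w_k)$, we get the balance law
\begin{equation}\label{balance}
(\partial_t+a_k\partial_x)\Phi(w_k)+\partial_xJ_k=e_k,
\end{equation}
where
\begin{align*}
J_k&=-\Phi'(w_k)n_k-2c_{kk}\int_0^{w_k}z\Phi'(z)\,dz,\\
e_k&=-\Phi''(w_k)n_k\partial_xw_k+2\sum_{j\ne k}c_{kj}\Phi'(w_k)w_j\partial_xw_j+\Phi'(w_k)l_k(0)S.
\end{align*}
The self-interaction appears only in the flux $J_k$. Thus, uniformly in $\Phi$,
\begin{equation}\label{Je}
|J_k|\lesssim|w_k||n_k|+|w_k|^3,\qquad|e_k|_{L^1}\lesssim\Delta+\cI.
\end{equation}
Unless stated otherwise, $J_k$ and $e_k$ refer to $\Phi(z)=z^2$.

\begin{lemma}\label{l:inter}
Under \eqref{small}, $\int_0^T\cI\,dt\lesssim\nu^4+\nu^2\int_0^T\Delta\,dt$.
\end{lemma}

\begin{proof}
For modes on the same side with $a_i>a_j$, let $\mathcal Y=\iint_{x<y}w_i^2(x)w_j^2(y)\,dx\,dy$. Then $0\le\mathcal Y\lesssim\nu^4$, and \eqref{balance}--\eqref{Je} give
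\[
\dot{\mathcal Y}+(a_i-a_j)|w_iw_j|_{L^2}^2=\int(w_i^2J_j-w_j^2J_i)\,dx+O\big(\nu^2(\Delta+\cI)\big).
\]
By \eqref{Je}, the integral is $O\big(\nu\cI^{1/2}(\Delta+\cI)^{1/2}\big)$. Sum over all pairs, use Young's inequality and the smallness of $\nu$, and integrate in time.
\end{proof}

\subsection{Reduction to incoming waves}\label{s:incoming}

On each side, let $p^\pm$ solve \eqref{side} with the source $S$ omitted:
\begin{equation}\label{free}
p^\pm_t-L_\pm p^\pm=(\chi_\pm N)_x,\qquad p^\pm(0)=\chi_\pm w_0,\qquad p_k:=\tilde l_k(D_x)p^\pm.
\end{equation}
Here $N$ is still evaluated at $w$. For an incoming mode, the response to $S$ leaves $\Sigma$. Precisely, by \eqref{kernel} and Lemma \ref{l:Gamma}(v),
\begin{equation}\label{pv}
|v_k-p_k|\lesssim y_k:=\int_0^t\Gamma_k(t-\tau)*|S(\tau)|\,d\tau,\qquad|y_k|_{L^2(\Sigma)}\lesssim\jb t^{-2}\star\sigma\qquad(k\text{ incoming}).
\end{equation}

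\begin{lemma}\label{l:local}
Under \eqref{small}, with the sum taken over the incoming modes of both sides,
\begin{equation}\label{local}
\sigma\lesssim\jb t^{-2}|w_0|_{H^s}+\jb t^{-2}\star\Big(\Delta+\sum_{k\ \mathrm{in}}|\omega p_k|_{L^1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathsf k(t)=t^{-1/2}\jb t^{-3/2}$ and $\tilde\chi_\pm(x)=\chi_\pm(x\pm2)$. Then $\tilde\chi_\pm=1$ on $\operatorname{supp}\chi_\pm$. So $z:=w-\sum_\pm\tilde\chi_\pm p^\pm$ vanishes at $t=0$, and
\[
z_t-Lz=-\phi\dot\delta+\mathcal R+\sum_\pm(L\tilde\chi_\pm-\tilde\chi_\pm L_\pm)p^\pm=-\phi\dot\delta+h+(Pf)_x,
\]
where
\[
|h|+|f|\lesssim\rho\Big(\sum_\pm(|p^\pm|+|p^\pm_x|)+|\theta|(|w|+|w_x|+|\dot\delta|)\Big).
\]
Since $w=\Pi w$ and $\Pi e^{Lt}\phi=0$, Duhamel's formula and \eqref{LD} give
\[
|\omega w|_{L^2}\lesssim\sum_\pm|\omega p^\pm|_{L^2}+\mathsf k\star\Big(\sum_\pm|\omega p^\pm|_{H^1}+|\theta|\sigma\Big).
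\]

Now write $p^\pm=\sum_kr_k(D_x)p_k+(1-\varphi(D_x))p^\pm$. For incoming $k$ we use $|\omega\,r_k(D_x)p_k|_{H^1}\lesssim|\omega p_k|_{L^1}$, which holds because $r_k(D_x)$ has a Schwartz kernel. For outgoing $k$ we apply \eqref{kernel} and Lemma \ref{l:Gamma}(iv) to \eqref{free}. For the high frequencies we apply Lemma \ref{l:high} with $j=1$. By the last bound in \eqref{sources}, this gives
\[
|\omega p^\pm|_{H^1}\lesssim\sum_{k\ \mathrm{in}}|\omega p_k|_{L^1}+\mathsf k(t)|w_0|_{H^1}+\mathsf k\star\Delta.
\]

Insert the last two displays in \eqref{damp2}, and use $\jb t^{-2}\star\mathsf k\lesssim\jb t^{-2}$. We obtain \eqref{local} with the additional term $\sup|\theta|\,\jb t^{-2}\star\sigma$ on the right. Since $\jb t^{-2}\star\jb t^{-2}\lesssim\jb t^{-2}$ and $\theta$ is small, iteration removes this term.
\end{proof}

\subsection{The nonlinear estimate}\label{s:L2}

Define
\[
\zeta_0(T)^2:=\sup_{[0,T]}|w|_{H^s}^2+\int_0^T\Delta\,dt+\sup_x\int_0^T|w(x,t)|^2dt.
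\]

\begin{proposition}\label{p:L2}
Under \eqref{small}, for either choice of $(\gamma,\theta)$,
\[
\zeta_0(T)\lesssim|w_0|_{H^s},\qquad\int_0^T\cI\,dt\lesssim|w_0|_{H^s}^4.
\]
\end{proposition}

\begin{proof}
Lemma \ref{l:inter} gives $\int_0^T\cI\lesssim\nu^2\zeta_0^2$. As $\nu$ is small, it suffices to show that
\[
\zeta_0^2\lesssim X:=|w_0|_{H^s}^2+\nu\zeta_0^2.
\]

({\it Incoming waves.}) For incoming $k$, the function $p_k$ satisfies the equation of Lemma \ref{l:scalar} with
\[
f_1=l_k(0)N'+\big(\tilde l_k(D_x)-l_k(0)\big)(\chi N),\qquad f_2=\sum_jc_{kj}(w_j^2)_x.
\]
By \eqref{sources} and \eqref{Nprime}, $\int_0^T|f_1|_{L^2}^2\lesssim\nu^2\zeta_0^2$. The function $f_2$ is supported in $\Sigma$, and $|f_2|_{L^2}\lesssim\nu\Delta^{1/2}$. By \eqref{decomp} and \eqref{pv}, replacing $p_k$ by $w_k$ in $\int_0^T|\int mp_kf_2|$ therefore costs $O(\nu\zeta_0^2)$. The remaining terms satisfy
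\[
\Big|\int mw_k(w_j^2)_x\Big|\lesssim\cI^{1/2}\Delta^{1/2}\quad(j\ne k),\qquad\Big|\int mw_k(w_k^2)_x\Big|=\frac23\Big|\int m'w_k^3\Big|\lesssim\nu\int m'|w|^2.
\]
Both have time integral $O(\nu\zeta_0^2)$, uniformly for $m\in\mathcal M$. Hence $[p_k]^2\lesssim X$.

({\it $\sigma$ bound.}) By Minkowski's inequality, the $L^2(0,T)$ norm of $|\omega p_k|_{L^1}$ is $O([p_k])$. Also $\Delta\lesssim\nu\Delta^{1/2}$. So Lemma \ref{l:local} gives $\int_0^T\sigma^2\lesssim X$.

({\it All modes.}) For every $k$, the function $v_k$ satisfies the same equation as $p_k$, with $\tilde l_k(D_x)S$ added to $f_2$. The earlier terms are estimated as before, now using only \eqref{decomp}. The new one satisfies
\[
\Big|\int mv_k\,\tilde l_k(D_x)S\Big|\lesssim|\omega w|_{L^2}|\omega^{-1}S|_{L^2}\lesssim\sigma^2.
\]
Hence $[v_k]^2\lesssim X$. By \eqref{wh}, $\sup|w^h|_{L^2}^2+\int_0^T|w^h|_{H^1}^2\lesssim X$. Thus $[w]^2\lesssim X$ by \eqref{decomp}. Estimates \eqref{damp1}, with $\varpi=1$, and \eqref{damp3} now give $\zeta_0^2\lesssim X$.
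\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $\theta=0$. For small $\eps$, Proposition \ref{p:L2} improves the assumption \eqref{small}. By continuous induction the solution is global, and \eqref{est1} holds.

It remains to prove decay. Choose $t_i\to\infty$ with $\Delta(t_i)\to0$. Then $|w(t_i)|_{L^\infty}\to0$. For $h>0$, let $\Phi_h(z)=z^2$ if $|z|\le h$, and $\Phi_h(z)=2h|z|-h^2$ otherwise. For fixed $h$ and $t_0$, \eqref{balance}--\eqref{Je} give
\[
\limsup_{i\to\infty}|w_k(t_i)|_{L^2}^2=\limsup_{i\to\infty}\int\Phi_h(w_k(t_i))\,dx\le\int\Phi_h(w_k(t_0))\,dx+C\int_{t_0}^\infty(\Delta+\cI)\,dt.
\]
Let $h\to0$, using dominated convergence, and then let $t_0\to\infty$. We find $|w(t_i)|_{L^2}\to0$, hence $|w(t_i)|_{H^s}\to0$. Restarting Proposition \ref{p:L2} at $t_i$ shows that $|w(t)|_{H^s}\to0$. Finally, $\dot\delta\to0$ by \eqref{ddot}, and $\dot\delta\in L^2(0,\infty)$ implies $\delta=o(t^{1/2})$.
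\end{proof}

\section{Phase-asymptotic stability of profiles of arbitrary type}\label{s:L1}

From now on $(\gamma,\theta)=(0,\delta)$ and $\eps=|u_0|_{L^1\cap H^s}>0$. Define
\begin{equation}\label{zeta}
\zeta=\zeta(T):=\eps+\int_0^T\sigma\,dt+\sup_{0\le t\le T}\Big(\jb t^{1/4}|w|_{H^s}+\jb t^{1/2}\sup_{x_0}|\omega(\cdot-x_0)w|_{H^s}\Big).
\end{equation}
This is continuous in $T$, and we assume that it is small. By \eqref{ddot} and Sobolev embedding,
\[
|\delta|\lesssim\zeta,\qquad|w|_{W^{1,\infty}}+\sigma+|\dot\delta|\lesssim\zeta\jb t^{-1/2}.
\]
In particular \eqref{small} holds. Proposition \ref{p:L2}, restarted at time $t$, gives
\begin{equation}\label{tails}
\int_t^T\Delta\,d\tau+\sup_x\int_t^T|w(x,\tau)|^2d\tau\lesssim\zeta^2\jb t^{-1/2},\qquad\int_t^T\cI\,d\tau\lesssim\zeta^4\jb t^{-1}.
\end{equation}

\subsection{$L^p$ bounds}

\begin{lemma}\label{l:Lp}
For $0\le t\le T$, $1\le p\le\infty$ and $R\ge0$,
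\begin{align}
|w(t)|_{L^p}&\lesssim(\eps+\zeta^2)\jb t^{-\frac12(1-\frac1p)},\label{Lp}\\
|w(t)|_{L^1(|x|\ge2R+\bar at)}&\lesssim\tail(R)+\zeta e^{-cR}.\label{ext}
\end{align}
\end{lemma}

\begin{proof}
Write $N_x+\mathcal R=f_x+h$, with $h=-(\partial_\theta\bW^\theta-\phi)\dot\theta$. Then
\[
|f|+|f^I_x|\lesssim\zeta\big(\jb t^{-1/2}|w|+\rho^{1/2}\sigma\big),\qquad|h|+\rho|f|\lesssim\zeta\rho^{1/2}\sigma.
\]
Apply $\Pi$ to Duhamel's formula for \eqref{perteq}. We get $w=\Pi\mathcal W$, where $\mathcal W$ is the contribution of $H+\tilde G$ acting on $w_0$ and $f_x+h$. The source $f_x+h$ is bounded in $L^1$, so $\sup_{[0,T]}|w|_{L^1}$ is finite.

Let $\Theta(t)$ be the operator with kernel $\Theta$, and let $\mathcal G(t)=\mathcal H(t)+t^{-1/2}\Theta(t)$. Integrating by parts in the $\tilde G$ term and using $HP=0$, we obtain
\begin{equation}\label{W}
\begin{aligned}
|\mathcal W(t)|\lesssim(\mathcal H+\Theta)(t)|w_0|&+\zeta\int_0^t\mathcal G(t-\tau)\jb\tau^{-1/2}|w(\tau)|\,d\tau\\
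&+\zeta\int_0^t(\mathcal G+\Theta)(t-\tau)\rho^{1/2}\sigma(\tau)\,d\tau.
\end{aligned}
\end{equation}
By \eqref{Theta}, the $L^1$ norms of the three terms are $O(\eps)$, $O(\zeta\sup|w|_{L^1})$ and $O(\zeta^2)$. Absorbing the second proves \eqref{Lp} for $p=1$.

For $p=\infty$, the first term is $O(\eps\jb t^{-1/2})$. The $\mathcal H$ parts of the integrals are $O(\zeta^2\jb t^{-1/2})$, and so are the whole integrals if $t\le2$. For $t\ge2$, split the $\Theta$ parts at $\tau=t/2$. On $[0,t/2]$ the bound $\Theta\lesssim t^{-1/2}$ gives
\[
\zeta^2t^{-1}\int_0^{t/2}\jb\tau^{-1/2}d\tau+\zeta t^{-1/2}\int_0^{t/2}\sigma\,d\tau\lesssim\zeta^2t^{-1/2}.
\]
On $[t/2,t]$, \eqref{Theta} gives
\[
\zeta^2t^{-1}\int_0^{t/2}\tau^{-1/2}d\tau+\zeta^2t^{-1/2}\sup_x\int_0^\infty\!\!\int(1+\tau^{-1/2})\Theta(x,\tau;y)\rho^{1/2}(y)\,dy\,d\tau\lesssim\zeta^2t^{-1/2}.
\]
Interpolation gives the other values of $p$.

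For \eqref{ext}, use the weight $\Omega(x,t)=\min\{1,e^{c(|x|-2R-\bar at)}\}$. It satisfies
\[
\Omega(x,t)\le\Omega(y,\tau)\,e^{c(|x|-|y|-\bar a(t-\tau))^+}.
\]
By \eqref{Theta} and finite propagation speed, $\Theta(t-\tau)$ and $\mathcal H(t-\tau)$ map $L^1(\Omega(\cdot,\tau))$ to $L^1(\Omega(\cdot,t))$ with the same bounds as on $L^1$. Also $|\Omega\rho^{1/2}|_{L^1}\lesssim e^{-cR}$, and $|w-\mathcal W|\lesssim\zeta\rho$. Thus \eqref{W} gives
\[
\sup_t|\Omega w|_{L^1}\lesssim\tail(R)+\zeta e^{-cR}+\zeta\sup_t|\Omega w|_{L^1},
\]
and we absorb the last term.
\end{proof}

\subsection{The unweighted vertical estimate}

We collect the rapidly decaying quantities in a function $d$, and the quadratic remainders in a function $g$:
\begin{align*}
d&:=|w_x|+\rho|w|+|w|^2+\jb x^{-10}*|w|^2+\sum_k|v_k-w_k|+\sum_{k\ \mathrm{in}}\mathbf 1_\Sigma\,y_k,\\
g&:=|w|\,d+\sum_\pm\sum_{i\ne j}|w_iw_j|.
\end{align*}
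In $d$ the sums run over both sides. The function $\jb t^{-2}\star\sigma$ is $O(\zeta\jb t^{-1/2})$ and has integral $O(\zeta)$. So \eqref{decomp}, \eqref{pv} and \eqref{tails} give
\begin{equation}\label{dg}
\int_t^T|d|_{L^2}^2\,d\tau\lesssim\zeta^2\jb t^{-1/2},\qquad\int_t^T|g|_{L^2}^2\,d\tau\lesssim\zeta^4\jb t^{-1}.
\end{equation}

Fix $t_0\in[0,T]$, and start the waves \eqref{free} at time $t_0$, with data $\chi_\pm w(t_0)$. The bound $|v_k-p_k|\lesssim y_k$ remains true, and $d$ and $g$ do not depend on $t_0$. For $t_0\le t\le T$, set
\[
\cL_k:=\Gamma_k(t-t_0)*|w(t_0)|,\qquad\cT^j_k[f]:=\int_{t_0}^t\jb{t-\tau}^{-j/2}\,\Gamma_k(t-\tau)*|f(\tau)|\,d\tau.
\]
Finally, let $I(t_0):=[t_0,2t_0+1]\cap[0,T]$.

\begin{lemma}\label{l:modal}
There are functions $\cE_k\ge0$ such that
\begin{equation}\label{modal}
|p_k|\lesssim\cL_k+\cE_k\quad(k\text{ incoming}),\qquad|v_k|\lesssim\cL_k+\cT^0_k[S]+\cE_k\quad(\text{all }k),
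\end{equation}
and, for every $x$,
\begin{align}
|\cE_k(x,\cdot)|_{L^2(t_0,T)}&\lesssim\zeta^2\jb{t_0}^{-1/2},\label{E2}\\
|\cE_k(x,\cdot)|_{L^1(t_0,T)}&\lesssim\zeta^2\jb{t_0}^{-1/2}+\int_{t_0}^T\!\!\int\jb{x-y}^{-1/2}g(y,\tau)\,dy\,d\tau.\label{E1}
\end{align}
Moreover,
\begin{equation}\label{gL1}
\int_{I(t_0)}|g|_{L^1}\,dt\lesssim\zeta^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ denote either $v_k$, or $p_k$ with $k$ incoming. Terms containing $S$ are to be omitted in the second case. With $\mathcal K(t)=e^{t\lambda_k(D_x)}\tilde l_k(D_x)$, \eqref{Nsplit} gives
\begin{equation}\label{pD}
p(t)=\mathcal K(t-t_0)\chi w(t_0)+\int_{t_0}^t\mathcal K(t-\tau)\Big(\sum_jq_j(w_j^2)_x+N'_x+S\Big)\,d\tau.
\end{equation}
Since $\dot\gamma=0$, we have $|n_j|\lesssim d$ and $|N'|+|J_j|+|(w_j^2)_x|\lesssim g$.

({\it Cancellation for $j\ne k$.}) By \eqref{balance},
\[
(a_k-a_j)(w_j^2)_x=(\partial_\tau+a_k\partial_x)w_j^2+\partial_xJ_j-e_j.
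\]
Integration by parts in $\tau$ gives
\begin{align*}
\int_{t_0}^t\mathcal K(t-\tau)q_j(\partial_\tau+a_k\partial_x)w_j^2\,d\tau&=\mathcal K(0)q_jw_j^2(t)-\mathcal K(t-t_0)q_jw_j^2(t_0)\\
&\quad+\int_{t_0}^t\mathcal K(t-\tau)q_j\,\mu_k(D_x)\,\partial_x(w_j^2)_x\,d\tau.
\end{align*}
Subtract the boundary terms at time $t$ by setting $\tilde p:=p-\sum_{j\ne k}(a_k-a_j)^{-1}\mathcal K(0)q_jw_j^2$. Then $|p-\tilde p|\lesssim\jb x^{-10}*|w|^2\le d$.

({\it The term $j=k$.}) On $\Sigma$ we have $|w_k-\tilde p|\lesssim d$. Hence $w_k^2=w_k\tilde p+O(g)$, where $|w_k|\lesssim\zeta\jb\tau^{-1/2}$. Define
\[
\mathcal V f:=\cT^1_k[\jb\tau^{-1/2}f],\qquad\mathcal U:=\cL_k+\cT^0_k[S]+\cT^0_k[\mathsf e],\qquad\mathsf e:=\sum_j|e_j|+\jb\tau^{-1/2}g.
\]
From \eqref{pD} and \eqref{kernel} we get
\begin{equation}\label{volterra}
|\tilde p|\le C(\mathcal U+\mathcal P)+C\zeta\,\mathcal V|\tilde p|.
\end{equation}
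Here $\mathcal P$ is a finite sum of terms
\[
\Big|\int_{t_0}^te^{(t-\tau)\lambda_k(D_x)}m(D_x)\partial_x\tilde g\,d\tau\Big|,\qquad|\tilde g|\lesssim g,
\]
with $m$ as in \eqref{kernel}. By \eqref{kernel}, and by Lemma \ref{l:scalar} with $f_2=0$ together with \eqref{dg},
\begin{equation}\label{P}
\mathcal P\lesssim\cT^1_k[g],\qquad\sup_x|\mathcal P(x,\cdot)|_{L^2(t_0,T)}\lesssim\zeta^2\jb{t_0}^{-1/2}.
\end{equation}
For $0\le\tau'\le t$ we have
\[
\int_{\tau'}^t\jb{t-\tau}^{-\frac12}\jb\tau^{-\frac12}d\tau\lesssim1,\qquad\int_{\tau'}^t\jb{t-\tau}^{-\frac12}\jb\tau^{-\frac12}\jb{\tau-\tau'}^{-\frac12}d\tau\lesssim\jb{\tau'}^{-\frac12}.
\]
With Lemma \ref{l:Gamma}(i), these give $\mathcal V\mathcal U\lesssim\mathcal U$ and $\mathcal V\mathcal P\lesssim\mathcal U$. Also $\mathcal V$ is bounded on $L^\infty$. Since $\zeta$ is small, iteration of \eqref{volterra} yields
\begin{equation}\label{ptilde}
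|\tilde p|\lesssim\mathcal U+\mathcal P.
\end{equation}
This is \eqref{modal} with $\cE_k=\jb x^{-10}*|w|^2+\cT^0_k[\mathsf e]+\mathcal P$. For incoming $k$, we add the terms $\mathcal P$ coming from the two choices of $p$.

({\it Proof of \eqref{gL1}.}) For $t\in I(t_0)$ put $\mathcal Q(t)=\int_{t_0}^t|g|_{L^1}$. By Cauchy--Schwarz and \eqref{dg}, $\int_{I(t_0)}\int|w|d\lesssim\zeta^2$. By \eqref{ptilde} and \eqref{P},
\[
|w_k|\lesssim d+\mathcal U_k',\qquad\mathcal U'_k:=\cL_k+\cT^0_k\Big[|S|+\sum_j|e_j|+g\Big].
\]
Considering which summand dominates for each factor, we get $|w_iw_j|\lesssim|w|d+\mathcal U_i'\mathcal U_j'$. Up to time $t$, the data and sources generating $\mathcal U'_k$ have total mass $O(\zeta+\mathcal Q(t))$. This follows from \eqref{Lp}, \eqref{sources}, \eqref{Je} and \eqref{tails}. Lemma \ref{l:Gamma}(iii) therefore gives
\[
\mathcal Q(t)\lesssim\zeta^2+(\zeta+\mathcal Q(t))^2.
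\]
As $\mathcal Q$ is continuous, $\mathcal Q(t_0)=0$, and $\zeta$ is small, \eqref{gL1} follows.

({\it Proof of \eqref{E2}--\eqref{E1}.}) Estimate \eqref{gL1} holds for every $t_0$. Summing it over successive intervals $I(\cdot)$, and using \eqref{Je} and \eqref{tails}, we get $\int_{t_0}^T|\mathsf e|_{L^1}\lesssim\zeta^2\jb{t_0}^{-1/2}$. The kernel $\Gamma_k(x,\cdot)$ is bounded in $L^1\cap L^\infty(0,\infty)$, uniformly in $x$. So $\cT^0_k[\mathsf e](x,\cdot)$ is $O(\zeta^2\jb{t_0}^{-1/2})$ in both $L^1(t_0,T)$ and $L^2(t_0,T)$. The same holds for $\jb x^{-10}*|w|^2$, by \eqref{tails} and $|w|^2\lesssim\zeta^2\jb t^{-1}$. For $\mathcal P$, use \eqref{P} and Lemma \ref{l:Gamma}(ii).
\end{proof}

To estimate the integral in \eqref{E1}, we split it at $|x-y|=R$. In the near region we use $g\lesssim\sum_kv_k^2+d^2$ and \eqref{dg}. In the far region we use \eqref{gL1}. For all $R>0$ and $t_1\in[0,T]$, this gives
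\begin{equation}\label{split}
\int_{I(t_1)}\int\jb{x-y}^{-\frac12}g\,dy\,d\tau\lesssim R^{\frac12}\sum_k\sup_{|y-x|\le R}|v_k(y,\cdot)|_{L^2(t_1,T)}^2+\zeta^2\big(R^{-\frac12}+\jb{t_1}^{-\frac12}\big).
\end{equation}
By \eqref{tails}, the supremum is $O(\zeta^2\jb{t_1}^{-1/2})$. The choice $R=\jb{t_1}^{1/2}$ then bounds \eqref{split} by $C\zeta^2\jb{t_1}^{-1/4}$. Summing over successive intervals, we find
\begin{equation}\label{rough}
\sup_x|\cE_k(x,\cdot)|_{L^1(t_0,T)}\lesssim\zeta^2\jb{t_0}^{-1/4}.
\end{equation}

We can now close the iteration.

\begin{lemma}\label{l:zeta}
As long as $\zeta(T)$ is sufficiently small, $\zeta(T)\le C(\eps+\zeta(T)^2)$.
\end{lemma}

\begin{proof}
Take $t_0=0$. For incoming $k$, Lemma \ref{l:Gamma}(ii), \eqref{modal} and \eqref{rough} give $\sup_x\int_0^T|p_k|\,dt\lesssim\eps+\zeta^2$. Integrating \eqref{local} and using \eqref{tails}, we get $\int_0^T\sigma\lesssim\eps+\zeta^2$. The other terms of \eqref{zeta} are bounded by \eqref{damp1}, \eqref{ddot}, and \eqref{Lp} with $p=2,\infty$.
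\end{proof}

\subsection{Convergence of the phase}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{l:zeta} and continuous induction, the solution is global and $\zeta\lesssim\eps$. We may thus take $T=\infty$ above. The bounds \eqref{est2} follow from \eqref{zeta}, \eqref{Lp} and interpolation. Since $|\dot\delta|\lesssim\sigma\in L^1(0,\infty)$, the limit $\delta_\infty$ exists.

({\it Vertical estimate.}) With $t_0=0$, \eqref{modal}, \eqref{rough} and $\int_0^\infty|S|_{L^1}\lesssim\eps$ give $\sup_x\int_0^\infty|v_k|\,dt\lesssim\eps$. Moreover,
\[
|r_k(D_x)v_k|_{L^\infty(x-1,x+1)}\lesssim(\jb\cdot^{-10}*|v_k|)(x).
\]
By \eqref{tails}, $\int_{I(t)}|w|_{W^{1,\infty}}\Delta^{1/2}\lesssim\eps^2\jb t^{-1/4}$. So \eqref{wh} gives $\int_0^\infty|w^h|_{H^1}\lesssim\eps$. Now \eqref{vert} follows from \eqref{decomp}.

({\it Restarting.}) It suffices to prove \eqref{phase} at large times $t_1$. For $q=1,2$, let $b_q(t)$ denote any function of the form
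\[
C\big(t^{-\frac12(1-\frac1q)}\tail(t/C)+\eps t^{-1/2}\big),\qquad C\ge1.
\]
We must show that $|\sigma|_{L^1(t_1,\infty)}\le b_1(t_1)$. Put $c_1=\frac1{16}\min_k|a_k|$ and $t_0=t_1\min\{\frac14,\frac{c_1}{2\bar a}\}$.

If $|x|,|y|\le c_1t_1$ and $t\ge t_1/2$, then $|x-y|\le\frac12|a_k|(t-t_0)$, so $\Gamma_k(x-y,t-t_0)\lesssim t^{-5}$. For all $x$ and $y$, the $L^q(t_1/2,\infty)$ norm of this kernel is $O\big(t_1^{-\frac12(1-\frac1q)}\big)$. The mass of $w(t_0)$ in $|y|\ge c_1t_1$ is bounded by \eqref{ext} with $R=c_1t_1/4$. Therefore
\begin{equation}\label{Lk}
|\cL_k(x,\cdot)|_{L^q(t_1/2,\infty)}\le b_q(t_1)\qquad\text{for }|x|\le c_1t_1.
\end{equation}
For other $x$ this norm is $O(\eps)$, and $\int_{|x|\ge c_1t_1}\omega\lesssim t_1^{-2}$.

Apply Lemma \ref{l:local} from time $t_0$. The term $\Delta$ is controlled by \eqref{tails}. By \eqref{modal} and \eqref{rough}, $\int_{t_0}^\infty|\omega p_k|_{L^1}\lesssim\eps$ for incoming $k$. Hence the initial term and the values of $p_k$ before time $t_1/2$ contribute $O(\eps t^{-2})$ to $\sigma(t)$ for $t\ge t_1$. For later times we use \eqref{modal}, \eqref{Lk} and Minkowski's inequality. The result is
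\begin{equation}\label{sigmaq}
|\sigma|_{L^q(t_1,\infty)}\le b_q(t_1)+C\sum_{k\ \mathrm{in}}\int\omega(x)\,|\cE_k(x,\cdot)|_{L^q(t_0,\infty)}\,dx,\qquad q=1,2.
\end{equation}

({\it The case $q=2$.}) By \eqref{E2} and \eqref{sigmaq}, $|\sigma|_{L^2(t_1,\infty)}\le b_2(t_1)$ for all large $t_1$. Using this with $t_0$ in place of $t_1$, together with Young's inequality in time and \eqref{sources}, we get
\[
|\cT^0_k[S](x,\cdot)|_{L^2(t_0,\infty)}\lesssim\int|S(y,\cdot)|_{L^2(t_0,\infty)}\,dy\lesssim|\sigma|_{L^2(t_0,\infty)}\le b_2(t_1).
\]
Thus \eqref{modal}, \eqref{E2} and \eqref{Lk} give, for every mode $k$ and all large $t_1$,
\begin{equation}\label{inner}
\sup_{|x|\le c_1t_1}|v_k(x,\cdot)|_{L^2(t_1,\infty)}\le b_2(t_1).
\end{equation}

({\it The case $q=1$.}) Fix the function $b_2$ in \eqref{inner}. Apply \eqref{split} with $x=0$ and $R=c_1\eps^2/b_2(t_1)^2$, which is at most $c_1t_1$. This gives
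\[
\int_{I(t_1)}\int\jb y^{-1/2}g\,dy\,d\tau\lesssim\eps\,b_2(t_1)
\]
for all large $t_1$. The function $t^{1/4}b_2(t)$ is nonincreasing. Summing over successive intervals starting at $t_0$ therefore gives
\[
\int_{t_0}^\infty\!\!\int\jb y^{-1/2}g\,dy\,d\tau\lesssim\eps\,b_2(t_0)\le b_1(t_1).
\]
Finally, $\jb{x-y}^{-1/2}\lesssim\jb x^{1/2}\jb y^{-1/2}$, and $\omega\jb x^{1/2}$ is integrable. So \eqref{E1} and \eqref{sigmaq} yield $|\sigma|_{L^1(t_1,\infty)}\le b_1(t_1)$. With \eqref{ddot}, this proves \eqref{phase}.
\end{proof}

\subsection{Optimality of the rate}\label{s:sharp}

Consider the system
\begin{equation}\label{ex}
\partial_tU_1+(\tfrac12U_1^2+U_2^2)_x=\partial_x^2U_1,\qquad\partial_tU_2+2\partial_xU_2=\partial_x^2U_2,
\end{equation}
with the Lax profile $\bar U=(-\tanh(x/2),0)$. Hypotheses (A1)--(A3) and (H1)--(H3) hold with $r=n=2$ and $\ell=1$. The linearized operator is the direct sum of that of the Burgers shock and a constant-coefficient operator, so ($\mathcal D$) holds. Let $\mathsf g(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

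\begin{proposition}
For \eqref{ex} with $u_0=(0,\alpha\,\mathsf g(\cdot,1))$ and $\alpha>0$ small, the phase of Theorem \ref{main2} satisfies
\[
\limsup_{t\to\infty}t^{1/2}|\delta(t)-\delta_\infty|>0.
\]
\end{proposition}

\begin{proof}
We have $U_2=\alpha\,\mathsf g(x-2t,1+t)$. The Hopf--Cole transformation gives $U_1=-2h_x/h$, where $h=e^{x/2}h_++e^{-x/2}h_-$ and
\[
\partial_th_\pm=\partial_x^2h_\pm\pm\partial_xh_\pm+\tfrac12U_2^2h_\pm,\qquad h_\pm(\cdot,0)=1.
\]
The first Duhamel iterate is
\[
I_\pm(x,t)=\frac{\alpha^2}2\int_0^t\big(8\pi(1+\tau)\big)^{-1/2}\,\mathsf g\Big(x\pm(t-\tau)-2\tau,\ t+\frac{1-\tau}2\Big)\,d\tau.
\]
It is $O(\alpha^2)$ uniformly in $x$ and $t$. By positivity and iteration, $h_\pm-1=(1+O(\alpha^2))I_\pm$.

For $|x|\le1$ and $t\to\infty$, the integral $I_-$ is exponentially small. The integrand of $I_+$ concentrates at $\tau=t/3$, so $I_+=(c_*+o(1))\alpha^2t^{-1/2}$ with $c_*>0$ independent of $x$. For small $\alpha$, it follows that
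\[
\Big|\int_{-1}^1U_1\,dx\Big|=2\Big|\log\frac{h(1,t)}{h(-1,t)}\Big|
\]
is comparable to $\alpha^2t^{-1/2}$ for large $t$.

On the other hand, $\int_{-1}^1U_1\,dx=\int_{-1}^1\bar U_1(x-\delta(t))\,dx+O(\sigma(t))$, and the modulus of the last integral is comparable to $|\delta(t)|$. Hence $\delta_\infty=0$, and $|\delta(t)|+\sigma(t)\ge c\alpha^2t^{-1/2}$ for large $t$. Since $\sigma$ is integrable, $\delta(t)$ is not $o(t^{-1/2})$.
\end{proof}

\end{document}
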